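# A short proof of partial convergence for generalized proximal methods and the EM algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noll proved convergence of the projected iterates of an inexact proximal method whose regularizer acts only on a subspace, and deduced a convergence theorem for the EM algorithm. We give a half-page proof. It works near one accumulation point at a time and bounds each step by the error, by a term of a geometric series, or by a term of a telescoping series. It needs no uniformization lemma and no recursion between step lengths, and it removes the hypothesis on ratios of consecutive step sizes. We also show that two conditions used tacitly in the original proof cannot be omitted.

## 1. The theorem

Let $G\subset\mathbb R^n$ be open and let $f:G\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous. We write $\partial f$ for the limiting subdifferential [12] and call $x$ *critical* if $0\in\partial f(x)$. The definition of $\partial f$ gives the closedness property

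$$
x_j\to x,\quad f(x_j)\to f(x)<\infty,\quad \partial f(x_j)\ni g_j\to0
\quad\Longrightarrow\quad 0\in\partial f(x). \tag{1}
$$

The function $f$ has the *Kurdyka–Łojasiewicz (KŁ) property* at $\bar x\in\operatorname{dom}f$ if

$$
\varphi'\big(f(x)-f(\bar x)\big)\,\operatorname{dist}(0,\partial f(x))\ge1
$$

for all $x$ near $\bar x$ with $0<f(x)-f(\bar x)<\eta$. Here $\eta>0$, and $\varphi:[0,\eta)\to[0,\infty)$ is continuous and concave, vanishes at $0$, and is $C^1$ on $(0,\eta)$ with $\varphi'>0$. By (1), the property holds with a linear $\varphi$ at every noncritical point of $\operatorname{dom}f$. So assuming it on $\operatorname{dom}\partial f$ is the same as assuming it on $\operatorname{dom}f$.

Let $P$ be the orthogonal projection onto a subspace $V$. As in [10], the regularizer is $\Psi(x,x')=\Psi_V(Px,Px')$, where $\Psi_V:PG\times PG\to[0,\infty)$ satisfies:

- **(R1)** $\Psi_V$, $\nabla_1\Psi_V$ and $\nabla^2_{11}\Psi_V$ exist and are jointly continuous.
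- **(R2)** $\Psi_V(u,v)=0$ if and only if $u=v$.
- **(R3)** Each point of $PG$ has a neighbourhood $B$ and a constant $m>0$ such that $\Psi_V(u,v)\ge m\|u-v\|^2$ for $u,v\in B$.

The approximate proximal method with step sizes $\lambda_k>0$ produces points $x_k\in\operatorname{dom}f$ and subgradients $g_k\in\partial f(x_k)$ such that, for $k\ge1$,

$$
f(x_k)+\lambda_{k-1}^{-1}\Psi(x_k,x_{k-1})\le f(x_{k-1}). \tag{2}
$$

The error $e_k=g_k+\lambda_{k-1}^{-1}\nabla_1\Psi(x_k,x_{k-1})$ obeys one of three rules:

- **(a)** $\sum_k\lambda_{k-1}\|e_k\|<\infty$;
- **(b)** $\lambda_{k-1}\|e_k\|\le M'\|\nabla_1\Psi(x_k,x_{k-1})\|$ for a fixed $M'$;
- **(c)** $\|e_k\|\le M''\|g_k\|$ for a fixed $M''<1$.

By the triangle inequality, each rule implies

$$
\lambda_{k-1}\|g_k\|\le L\|\nabla_1\Psi(x_k,x_{k-1})\|+\varepsilon_k,
\qquad \varepsilon_k\ge0,\quad \sum_k\varepsilon_k<\infty. \tag{3}
$$

Indeed, take $(L,\varepsilon_k)$ to be $(1,\lambda_{k-1}\|e_k\|)$, $(1+M',0)$ and $((1-M'')^{-1},0)$, respectively.

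**Theorem 1.** *Assume (R1)–(R3), (2), (3) and $\lambda_k\le R<\infty$. Suppose that the $x_k$ lie in a compact subset of $G$. Suppose that at each accumulation point $\bar x$ the function $f$ has the KŁ property and*

$$
f(\bar x)=f^*:=\lim_k f(x_k). \tag{V}
$$

*Then*

$$
\sum_k\|Px_k-Px_{k-1}\|<\infty
\qquad\text{and}\qquad
\sum_k\lambda_{k-1}\|g_k\|<\infty. \tag{4}
$$

*In particular, $Px_k$ converges. If $\sum_k\lambda_k=\infty$, some accumulation point of $(x_k)$ is critical. If $\inf_k\lambda_k>0$, all of them are.*

This is Noll's main theorem [10, Theorem 1] without its hypothesis $\sup_k\lambda_k/\lambda_{k-1}<\infty$.

Two conditions are explicit here but missing from the statement in [10]. Condition (V) is asserted without proof in step 4 of the proof there. It is automatic when $f$ is continuous on its domain, as it is for EM. The bound $M''<1$ is what step 8 there needs in order to absorb the error, although the statement allows any $M''$. Section 4 shows that the theorem is false if either condition is omitted. The EM theorem [10, Theorem 2] needs no additional hypothesis, and we prove it in Section 5.

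## 2. Previous proofs and what is new

The standard proof of such results is due to Attouch and Bolte [1] and was put in abstract form by Attouch, Bolte and Svaiter [3]. The simplest version I know that adapts to partial regularizers is that of Bolte, Sabach and Teboulle [5]. It has four parts:

1. Dispose of the case in which the limiting value is reached in finitely many steps.
2. Prove a uniformization lemma, giving one KŁ inequality near the whole accumulation set.
3. Combine the subgradient bound for one step with the descent inequality for the next. The arithmetic–geometric mean inequality then gives a recursion $2d_{k+1}\le d_k+C(\varphi_k-\varphi_{k+1})$ for the step lengths, where $\varphi_k=\varphi(f(x_k)-f^*)$.
4. Sum the recursion and absorb the shifted sum.

Frankel, Garrigos and Peypouquet [8] added variable step sizes and summable errors to this recursion, and Ochs [11] added abstract distances. The uniformization lemma remains in use in recent frameworks such as [13]. Noll follows the same scheme, with further lemmas that make the upper and lower bounds on $\Psi_V$ uniform [10, Lemmas 6–8]. Because part 3 couples two different steps, [8], [10] and [11] all impose a condition that amounts here to $\sup_k\lambda_k/\lambda_{k-1}<\infty$.

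Merlet and Pierre [9] argue differently for the backward Euler scheme, with $P=I$ and a power function $\varphi$. They distinguish steps according to whether the gap $f(x_k)-f^*$ is halved, and I borrow this idea. Their proof, like those in [3, 8], also traps the iterates near a single accumulation point. Trapping is unavailable when $P\ne I$, because nothing controls $(I-P)x_k$.

The proof below combines the halving idea with two observations.

- **Summability is local.** If each step is estimated on its own, it suffices to sum over the visits to a small neighbourhood, whether or not these visits are consecutive. One finite subcover then replaces both trapping and all the uniformization lemmas. The hypotheses are used only in their pointwise form.
- **The step size cancels within one step.** When a step is longer than its error, its two defining inequalities combine to eliminate both the error and $\lambda_{k-1}$.

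None of parts 1–4 is needed. The three error rules are treated at once, and the ratio hypothesis disappears.

## 3. Proof of Theorem 1

Put

$$
a_k=f(x_k)-f^*,\qquad \Delta_k=a_{k-1}-a_k,\qquad d_k=\|Px_k-Px_{k-1}\|.
$$

The limit $f^*$ is finite by compactness and lower semicontinuity, and $a_k\downarrow0$ by (2).

**Localization.** Fix an accumulation point $(\bar x,\bar x')$ of the pairs $(x_k,x_{k-1})$. It suffices to find an open neighbourhood $W$ of it such that both series in (4) converge over
$$I=\{k:(x_k,x_{k-1})\in W\}.$$
Indeed, finitely many such neighbourhoods cover the compact set of accumulation points, and their union contains all but finitely many of the pairs.

By (2), $\Psi(x_k,x_{k-1})\le R\Delta_k\to0$, so $P\bar x=P\bar x'$ by (R1) and (R2). On a small ball about this point, (R3) holds and $\nabla^2_{11}\Psi_V$ is bounded. Since $v$ minimizes $\Psi_V(\cdot,v)$, we have $\nabla_1\Psi_V(v,v)=0$, and hence $\|\nabla_1\Psi_V(u,v)\|\le\mathrm{const}\cdot\|u-v\|$ on that ball.

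Take $W$ small. Then (2), (3) and the KŁ property at $\bar x$ give a constant $C$ such that, for all large $k\in I$,

$$
d_k^2\le C\lambda_{k-1}\Delta_k,\qquad
\lambda_{k-1}\|g_k\|\le C(d_k+\varepsilon_k),\qquad
\varphi'(a_k)\|g_k\|\ge1\ \text{ if }a_k>0. \tag{5}
$$

**Summation.** Each such $k$ is of at least one of three kinds.

1. *$d_k\le\varepsilon_k$.* These $d_k$ are summable by (3).

2. *$a_k\le a_{k-1}/2$.* At the $j$-th index of this kind ($j=0,1,\dots$) we have $\Delta_k\le a_{k-1}\le2^{-j}a_0$. Thus $d_k\le\sqrt{CRa_0}\,2^{-j/2}$, which is summable.

3. *$d_k>\varepsilon_k$ and $a_k>a_{k-1}/2$.* The last two inequalities in (5) give $\lambda_{k-1}\le2Cd_k\,\varphi'(a_k)$. Insert this in the first, divide by $d_k$, and use the concavity of $\varphi$:
$$
d_k\le2C^2\varphi'(a_k)\,\Delta_k
\le2C^2\varphi'\!\left(\tfrac{a_{k-1}}2\right)\Delta_k
\le4C^2\left[\varphi\!\left(\tfrac{a_{k-1}}2\right)-\varphi\!\left(\tfrac{a_k}2\right)\right].
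$$
The brackets are nonnegative for all large $k$, in $I$ or not, and they telescope. So these $d_k$ are summable too.

Hence $\sum_{k\in I}d_k<\infty$. The middle inequality in (5) then gives $\sum_{k\in I}\lambda_{k-1}\|g_k\|<\infty$. This proves (4).

**Conclusion.** By (4), $Px_k$ is a Cauchy sequence. If $\sum_k\lambda_k=\infty$, then (4) forces $g_k\to0$ along a subsequence, along which we may assume that $x_k$ converges. Its limit is critical by (1) and (V). If $\inf_k\lambda_k>0$, then $g_k\to0$ along the whole sequence, so every accumulation point is critical. $\qquad\blacksquare$

## 4. The two tacit conditions cannot be omitted

In the following examples $P=I$, $\Psi(x,x')=\frac12\|x-x'\|^2$ and $\lambda_k=1$. The first two use $G=\mathbb R^2$ and the sequence

$$
x_k=(1/k,\ \sin\log k),\qquad k\ge1,
$$

whose accumulation set is $\{0\}\times[-1,1]$. For $k\ge2$ put $\Delta_k=\frac1{k-1}-\frac1k$. By Cauchy–Schwarz,

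$$
|\sin\log k-\sin\log(k-1)|^2\le\Big(\int_{k-1}^k\frac{dt}t\Big)^2\le\int_{k-1}^k\frac{dt}{t^2}=\Delta_k.
$$

Therefore $\|x_k-x_{k-1}\|^2\le\Delta_k^2+\Delta_k\le2\Delta_k$. So (2) holds for every $f$ with $f(x_k)=1/k$.

**Example 1 (rule (c) with $M''\ge1$).** Let $f(u,v)=u$. This function is continuous and has no critical point, so (V) and the KŁ property hold. We have $g_k=(1,0)$ and

$$
\|e_k\|^2=1-2\Delta_k+\|x_k-x_{k-1}\|^2\le1=\|g_k\|^2.
$$

Thus rule (c) holds with $M''=1$. Yet $x_k$ diverges and no accumulation point is critical.

**Example 2 (without (V)).** Put $f(x_k)=1/k$, put $f(0,v)=-e^v$ for $v\in\mathbb R$, and put $f=+\infty$ elsewhere. This function is lower semicontinuous.

Each $x_k$ is isolated in $\operatorname{dom}f$. So the KŁ property is vacuous there, $\partial f(x_k)=\mathbb R^2$, and we may choose $g_k$ so that $e_k=0$.

A sequence tending to $(0,v)$ with values tending to $-e^v$ eventually lies on the vertical axis. Hence $\partial f(0,v)\subset\mathbb R\times\{-e^v\}$. The points of the axis are therefore noncritical, and the KŁ property holds there too. Again $x_k$ diverges and no accumulation point is critical.

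**Remark 1 (when (V) is automatic).** Lower semicontinuity gives $f(\bar x)\le f^*$, so $\bar x\in\operatorname{dom}f$. Thus (V) holds if $f$ is continuous on its domain.

It also holds if $\inf_k\lambda_k>0$ and $x_k$ minimizes $f+\lambda_{k-1}^{-1}\Psi(\cdot,x_{k-1})$. To see this, pass to a subsequence with $(x_k,x_{k-1})\to(\bar x,\bar x')$. As in Section 3, $\Psi(\bar x,\bar x')=0$, so
$$f(x_k)\le f(\bar x)+\lambda_{k-1}^{-1}\Psi(\bar x,x_{k-1})\to f(\bar x).$$

The next remark and Section 5 use the following published result, which [10] also uses. It plays no part in Theorem 1.

> **Definable KŁ theorem** ([4]; in this form, [2]). A proper lower semicontinuous function on $\mathbb R^n$ that is definable in an o-minimal structure has the KŁ property at every point of the domain of its subdifferential.

**Remark 2 (definable $f$).** If $f$ is definable, then (4), and hence convergence of $Px_k$, holds even without (V).

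Let $B\subset G$ be a closed ball centred at $\bar x$, let $i_B$ be its indicator function, and put $F=\max(f,f^*)+i_B$. Then $F(\bar x)=f^*$. By lower semicontinuity, $F=f$ near every $x_k\in\operatorname{int}B$ with $a_k>0$. So the KŁ property of $F$ at $\bar x$ supplies the last inequality in (5), which is the only place where the proof of (4) uses (V).

Criticality can still fail. Take $f(x)=x$ for $x\le0$ and $f(x)=1+x^2/2$ for $x>0$. The sequence $x_k=2^{-k}$ satisfies (2) with $e_k=0$, but $\partial f(0)=[1,\infty)$.

## 5. The EM algorithm

For completeness we derive [10, Theorem 2]. The proximal interpretation of EM is due to Chrétien and Hero [7], and the reduction to a subspace is Noll's.

Let $p(x,\theta)=e^{\theta\cdot T(x)-\psi(\theta)}$ be the complete-data family, and let $G$ be the interior of its natural parameter space, an open convex set. Given the observation $y$, let $\mu_y$ be the base measure on the complete data compatible with $y$. The incomplete-data likelihood and the conditional density are

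$$
q(y,\theta)=e^{\psi_y(\theta)-\psi(\theta)},\qquad
k(x|y,\theta)=e^{\theta\cdot T(x)-\psi_y(\theta)},\qquad
\psi_y(\theta):=\log\int e^{\theta\cdot T}\,d\mu_y.
$$

Here $0<q(y,\theta)<\infty$ on $G$, as the definition of $k$ requires.

We use the standard fact that a log-Laplace transform is smooth on any open set where it is finite, with gradient and Hessian equal to the mean and covariance of the statistic [6, Chapter 2]. For a closed constraint set $M$, the EM iteration therefore reads

$$
\theta_k\in\operatorname*{argmin}_{\theta\in M}\ \big\{\psi(\theta)-\theta\cdot\nabla\psi_y(\theta_{k-1})\big\}. \tag{6}
$$

Define $V$ by $V^\perp=\{w: w\cdot T\text{ is }\mu_y\text{-a.e. constant}\}$. Noll calls $P\theta$ the *accurate parameter*.

**Theorem 2.** *Suppose that $-\log q(y,\cdot)$ and $M$ are definable in an o-minimal structure, and that the EM iterates $\theta_k\in M$ lie in a compact subset of $G$. Then $P\theta_k$ converges, and every accumulation point $\theta^*$ is critical for $f=-\log q(y,\cdot)+i_M$.*

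*Moreover, $k(\cdot|y,\theta_k)\to k(\cdot|y,\theta^*)$ in $L^1(\mu_y)$, with the same limit for every $\theta^*$. In particular the conditional distributions converge weakly. The E-step statistics $\mathbb E_{\theta_k}[T\mid y]$ also converge.*

Criticality is the sense in which [10] shows that $\theta^*$ solves the likelihood problem.

*Proof.* By the definition of $V$, $(I-P)T$ is $\mu_y$-a.e. equal to a constant $t_0$. Hence

$$
\psi_y(\theta)=\theta\cdot t_0+\chi(P\theta),\qquad
\chi(v):=\log\int e^{v\cdot T}\,d\mu_y\quad(v\in PG).
$$

For $0\ne w\in V$, the number $w\cdot\nabla^2\chi(v)w$ is the variance of the nonconstant variable $w\cdot T$, so it is positive. Put

$$
\Psi_V(u,v)=\chi(u)-\chi(v)-\nabla\chi(v)\cdot(u-v).
$$

By Taylor's formula this equals $\frac12(u-v)\cdot\nabla^2\chi(\xi)(u-v)$ for some $\xi\in[u,v]$. Since $\chi$ is smooth with positive definite Hessian, (R1)–(R3) follow.

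On $M\cap G$, the objective in (6) differs from $f+\Psi(\cdot,\theta_{k-1})$ by a constant. Comparing $\theta_k$ with $\theta_{k-1}$ gives (2) with unit step sizes. Fermat's rule gives $-\nabla_1\Psi(\theta_k,\theta_{k-1})\in\partial f(\theta_k)$, so we may take $e_k=0$.

The function $f$ is continuous on $M\cap G$, so (V) holds. It has the KŁ property by the definable KŁ theorem, applied to $f+i_B$ for closed balls $B\subset G$ centred in $M$. Theorem 1 now shows that $P\theta_k$ converges to a point of $PG$ and that every accumulation point is critical.

Finally, both
$$k(x|y,\theta)=e^{P\theta\cdot T(x)-\chi(P\theta)}\quad(\mu_y\text{-a.e.})
\qquad\text{and}\qquad
\mathbb E_\theta[T\mid y]=t_0+\nabla\chi(P\theta)$$
are continuous functions of $P\theta$. So the statistics converge and the densities converge almost everywhere. By Scheffé's lemma, probability densities that converge almost everywhere to a probability density converge in $L^1$. $\qquad\blacksquare$
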